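\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{The Metric Ratio for TSP on Non-Metric Graphs\\ in Single-Exponential Time and Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parameters measure how far an instance of the Traveling Salesman Problem (TSP) is from being metric: the number $p$ of vertices that lie in violating triangles, and the least number $q$ of vertices whose deletion leaves a metric graph. Zhao, Sheng, and Xiao obtained the ratio $1.5$ in time $2^{O(p\log p)}n^{O(1)}$ and the ratio $3$ in time $2^{O(q\log q)}n^{O(1)}$. They asked whether some constant ratio can be reached in time $2^{O(q)}n^{O(1)}$. Let $\alpha>1$ be any ratio achievable in polynomial time for metric TSP. For $p$, we obtain the ratio $\alpha$, with no loss, in time $2^{O(p)}n^{O(1)}$. For $q$, we obtain $\alpha+\eps$ in time $2^{q\cdot\poly(1/\eps)}n^{O(1)}$, which answers their question. We then show that, for every $\delta>0$, the ratio $\alpha+\eps$ needs only $2^{\delta q}n^{O(1)}$ time and calls to an exact TSP solver on $O(q)$ vertices. Hence a subexponential exact algorithm for TSP, as announced in recent preprints, gives the ratio $\alpha+\eps$ in time $2^{\delta q}n^{O(1)}$ for all $\eps,\delta>0$.
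\end{abstract}

\section{Introduction}
In the Traveling Salesman Problem (TSP), the input is a complete graph $G=(V,E,w)$ on $n$ vertices with non-negative edge weights, and the task is to find a lightest Hamiltonian cycle. With arbitrary weights, no constant ratio is possible in polynomial time unless $\mathrm{P}=\mathrm{NP}$~\cite{SG}. Under the triangle inequality, the ratio $1.5$ is classical~\cite{Chr,Ser}, and Karlin, Klein, and Oveis Gharan~\cite{KKO} gave a deterministic algorithm with a slightly smaller ratio.

Zhou, Li, and Guo~\cite{ZLG} began the study of Fixed-Parameter Tractable (FPT) approximation between these two extremes. Call a triangle \emph{violating} if one of its sides is heavier than the other two together. Let $p$ be the number of vertices that lie in violating triangles, and let $q$ be the least size of a vertex set meeting all violating triangles. We have $q\le p$, and one very heavy edge can already give $q=1$ and $p=n$.

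For $p$, the algorithm of~\cite{ZLG} has ratio $3$. Bampis, Escoffier, and Xefteris~\cite{BEX} lowered it to $2.5$, and Zhao, Sheng, and Xiao~\cite{ZSX} to $1.5$. For $q$, the FPT ratio was $6q+9$ in~\cite{ZLG}, then $11$ (see~\cite{ZSX}), and then $3$ in~\cite{ZSX}. If metric TSP has an $\alpha$-approximation, then~\cite{ZSX} also gives the ratio $\alpha+\eps$, through the reduction of Traub, Vygen, and Zenklusen~\cite{TVZ}. In that result the parameter appears in the exponent of $n$. The first open question of~\cite{ZSX} asks for any constant ratio in time $2^{O(q)}n^{O(1)}$.

The related multi-depot TSP with $d$ depots has an FPT $(1.5+\eps)$-approximation due to Deppert, Kaul, and Mnich~\cite{DKM}. Zhao, Su, and Xiao improved this to $\alpha+\eps$ in time $2^{O(d/\eps)}n^{O(1)}$ (see~\cite[Table~1]{DLPV}). There the solution consists of closed tours. In our setting, the metric part has to be covered by open paths whose ends are not known in advance.

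On the exact side, TSP on $N$ vertices is solvable in $2^NN^{O(1)}$ time~\cite{Bel,HK}. Two recent preprints announce subexponential algorithms~\cite{Sub1,Sub2}. This raises the further question whether the dependence on $q$ can be subexponential too.

\subsection{Our Results}
Throughout, $\alpha\in(1,2]$ is a constant for which metric TSP has a polynomial-time $\alpha$-approximation algorithm. We use that algorithm as a black box, and all our reductions are deterministic. By~\cite{KKO}, one can take $\alpha<1.5$.

For the parameter $p$, we obtain the ratio $\alpha$ in time $2^{O(p)}n^{O(1)}$ (Theorem~\ref{thm:p}). The case $p=0$ is metric TSP, so a better ratio would improve on $\alpha$ itself.

For the parameter $q$, we obtain the ratio $\alpha+\eps$ in time $2^{q\cdot\poly(1/\eps)}n^{O(1)}$ (Theorem~\ref{thm:q}). The exponent of $n$ does not depend on $\eps$. This answers the question of~\cite{ZSX}.

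Our main result shows that the exponential cost is only that of general TSP on $O(q)$ vertices. For all $\eps,\delta>0$, the ratio $\alpha+\eps$ can be reached in $2^{\delta q}n^{O(1)}$ steps, where a step may be a call to an exact TSP solver on $O(q)$ vertices (Theorem~\ref{thm:red}). With a $2^{o(N)}$-time solver, the base of the exponential becomes arbitrarily close to $1$, for every $\eps$ (Corollary~\ref{cor:sub}). Only this corollary depends on such a solver. Table~\ref{tab} lists the bounds.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
\toprule
\textbf{Parameter}&\textbf{Approximation}&\textbf{Running Time}&\textbf{Reference}\\
\midrule
$p$&$\alpha+1$&$2^{O(p)}+n^{O(1)}$&\cite{ZSX}\\
&$1.5$&$2^{O(p\log p)}n^{O(1)}$&\cite{ZSX}\\
&$\alpha+\eps$&$n^{O(p/\eps)}$&\cite{ZSX}\\
&$\alpha$&$2^{O(p)}n^{O(1)}$&\textbf{Theorem~\ref{thm:p}}\\
\midrule
$q$&$3$&$2^{O(q\log q)}n^{O(1)}$&\cite{ZSX}\\
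&$\alpha+\eps$&$n^{O(q/\eps)}$&\cite{ZSX}\\
&$\alpha+\eps$&$2^{q\cdot\poly(1/\eps)}n^{O(1)}$&\textbf{Theorem~\ref{thm:q}}\\
&$\alpha+\eps$&$2^{\delta q}n^{O(1)}$ for every $\delta>0$&\textbf{Corollary~\ref{cor:sub}}\\
\bottomrule
\end{tabular}
\caption{Earlier and new bounds. The last row uses a subexponential exact algorithm for TSP.}
\label{tab}
\end{table}

Several of our tools are borrowed. Splitting off dense balls and using light, net-respecting spanners are ideas from TSP in low-dimensional spaces~\cite{BGK,BG,Got}. We grow clusters by moats as in~\cite{GW}, and choose the stopping time by region growing as in~\cite{GVY}. Representative families come from~\cite{BCKN,FLPS}. The frequency argument in Section~\ref{sec:anchor} adapts the sparsification of TSP in~\cite[Appendix~B]{Sub2}, which builds on work of Ajaykrishnan E~S et al.\ cited there.

\section{Preliminary}
Weights are rational and $w(v,v)=0$. We write $T^*$ for an optimal tour and $\OPT$ for its weight. Unions of graphs keep multiple edges. For a vertex set $Y$, $\mst(Y)$ is the weight of a minimum spanning tree of $G[Y]$. In a metric graph, $Y\subseteq Y'$ implies $\mst(Y)\le2\,\mst(Y')$. A tour on one vertex is empty, and a tour on two vertices is a doubled edge.

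To \emph{guess} an object is to try all candidates and keep the lightest tour found. A branch is abandoned if it exceeds the time or size bounds proved for the correct guess. The notation $n^{O(1)}$ denotes a polynomial in the input size whose degree is independent of $\eps$ and $\delta$. Hidden constants may depend on $\alpha$.

We use three known results. The \emph{join} of two partitions is the finest partition that both refine. The \emph{doubling dimension} of a metric is the least $d$ such that each ball is covered by $2^d$ balls of half its radius. A \emph{$c$-spanner} is a subgraph that preserves all distances within a factor $c$.

\begin{fact}[{\cite{BCKN}}]\label{f:rank}
From a family $\cP$ of weighted partitions of a set $U$, one can select in time $|\cP|2^{O(|U|)}$ a subfamily of size at most $2^{|U|}$ with the following property. For every partition $Q$ of $U$, the least weight of a member whose join with $Q$ is $\{U\}$ is the same in both families.
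\end{fact}

\begin{fact}[{\cite{BLW}}]\label{f:light}
For $0<\eta\le1/2$, a finite metric of doubling dimension at most $d$, where $d\ge1$, has a $(1+\eta)$-spanner whose weight is at most $\eta^{-O(d)}$ times that of a minimum spanning tree.
\end{fact}

\begin{fact}[{see~\cite[Section~7.6]{Book}}]\label{f:tw}
Suppose that for every vertex set $W$ of a graph with $|W|\ge2$, one can delete at most $s$ vertices so that no component contains more than half of $W$. Then the treewidth is $O(s)$. For a graph of treewidth $\tau$, a tree decomposition of width $O(\tau)$ can be found in time $2^{O(\tau)}n^{O(1)}$.
\end{fact}

Suppose that each vertex is declared \emph{strict} or \emph{loose}. Call a multigraph \emph{valid} if it is connected, its strict vertices have degree $2$, and its loose vertices have even degree. The next lemma is the rank-based dynamic program of~\cite{BCKN} in the form we need.

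\begin{lemma}\label{l:dp}
Let $H$ be a weighted multigraph of treewidth at most $\tau$, and let $\emptyset\ne U\subseteq V(H)$ with $|U|\le\tau$. In time $2^{O(\tau)}|H|^{O(1)}$ one can compute a family $\cF$ of $2^{O(\tau)}$ spanning subgraphs of $H$ such that
\begin{enumerate}
\item in every $F\in\cF$, each vertex outside $U$ meets its degree condition and is connected to $U$;
\item if $V(H')\cap V(H)=U$ and $F\cup H'$ is valid for a spanning subgraph $F$ of $H$, then $F'\cup H'$ is valid for some $F'\in\cF$ with $w(F')\le w(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a nice tree decomposition of width $O(\tau)$ in which every bag contains $U$ and the root bag is $U$. At each node we keep a family with both properties for the graph introduced so far, with the current bag $U'$ in place of $U$.

Candidates are formed from the families of the children. An introduced vertex is added as an isolated vertex, an introduced edge is taken or left out, and a join node forms all unions. We discard candidates that violate the first property or give a strict vertex degree above $2$. The second property holds for the candidates, as one sees by applying it to the children one at a time.

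Group the candidates by the degrees of the strict vertices and the parities of the loose vertices of $U'$. There are at most $3^{|U'|}$ groups. Suppose that $F\cup H'$ is valid. Another member $F'$ of the group of $F$ makes $F'\cup H'$ valid exactly when the partitions of $U'$ given by the components of $F'$ and of $H'$ have join $\{U'\}$. So Fact~\ref{f:rank} shrinks each group to $2^{|U'|}$ members and keeps both properties.
\end{proof}

\section{TSP Parameterized by $p$}
In this section, $V_b$ is the set of \emph{bad} vertices, those in violating triangles, and $V_g=V\setminus V_b$ is the set of \emph{good} vertices. If $V_g$ is empty we solve the instance exactly in $2^{O(p)}$ steps, and if $V_b$ is empty it is metric. So assume that both are non-empty.

\begin{property}\label{pr:p}
If $v$ is good, then $w(x,y)\le w(x,v)+w(v,y)$ for all $x,y$, and every walk from $v$ to a vertex $x$ has weight at least $w(v,x)$.
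\end{property}

Both statements hold because $v$ is in no violating triangle; the second follows by induction along the walk.

\subsection{The Algorithm}
As in~\cite{ZSX}, we look for the paths that a good tour forms on $V_b$. However, we do not force these paths into the solution. We only delete the other edges between bad vertices, and then call the metric algorithm.

\begin{algorithm}[ht]
\caption{ALG.1}
\begin{algorithmic}[1]
\State Apply Lemma~\ref{l:dp} to $H=G[V_b]$ and $U=V_b$, with all vertices strict.
\State Guess a member $F\in\cF$ that is a union of vertex-disjoint paths.
\State Let $G_F$ consist of $F$ and all edges with a good end.
\State Compute an $\alpha$-approximate tour in the shortest-path metric of $G_F$, and expand it to a closed walk in $G_F$.
\State Turn this walk into a tour of $G$ by Lemma~\ref{l:p}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:p}
A closed walk in $G_F$ that visits all vertices can be turned in polynomial time into a tour of $G$ of no larger weight.
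\end{lemma}
\begin{proof}
A \emph{stretch} is a maximal run of bad vertices in the walk. It lies between two good vertices, stays in one path of $F$, and covers a subpath of it.

We cut each path of $F$ into subpaths, from left to right. Take the first unassigned vertex and a stretch containing it. Assign to this stretch the subpath from that vertex to the rightmost vertex of the stretch. No stretch receives two subpaths.

Consider a stretch between the good vertices $u$ and $v$. If it received nothing, replace it by the edge $uv$. Otherwise name the ends $x,y$ of its subpath so that it visits $x$ no later than $y$. Replace it by the edge $ux$, the subpath from $x$ to $y$, and the edge $yv$. The stretch uses every edge of this subpath between its visits to $x$ and $y$. Together with Property~\ref{pr:p}, this shows that the weight does not increase.

Each bad vertex now occurs once. By Property~\ref{pr:p}, repeated good vertices can be skipped.
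\end{proof}

\begin{theorem}\label{thm:p}
ALG.1 is an $\alpha$-approximation algorithm for TSP with running time $2^{O(p)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Let $H'$ be the graph on $V$ formed by the edges of $T^*$ with a good end. By Lemma~\ref{l:dp}, some $F\in\cF$ makes $F\cup H'$ a tour of weight at most $\OPT$. Since $V_g\ne\emptyset$, this $F$ is a union of disjoint paths. The tour lies in $G_F$, so the closed walk has weight at most $\alpha\cdot\OPT$, and Lemma~\ref{l:p} applies. There are $2^{O(p)}$ guesses, each taking polynomial time.
\end{proof}

\section{TSP Parameterized by $q$}
Now let the \emph{bad} vertices $V_b$ be those of a maximal collection of vertex-disjoint violating triangles, and let $V_g=V\setminus V_b$ be the \emph{good} vertices. Then $G[V_g]$ is metric, and $|V_b|$ is at most three times the parameter. This factor affects none of our statements, so from now on $q=|V_b|$.

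We assume that $V_b$ and $V_g$ are non-empty and that all edge weights are positive (Appendix~\ref{app}). We also assume $\eps\le1/200$ and $\delta\le1$. We aim at the ratio $\alpha+O(\eps)$ and rescale $\eps$ at the end. We guess a number $L$ with
\[
2\,\OPT\le L<4\,\OPT .
\]
One of the numbers $2^iw(e)$, with $e\in E$ and $0\le i\le\lceil\log_2n\rceil+1$, is such an $L$.

We follow the terminology of~\cite{ZSX}. The maximal subpaths of a tour inside $V_g$ are its \emph{good chains}; there are at most $q$ of them. A good vertex with a bad neighbor on the tour is an \emph{anchor}. It is a \emph{single anchor} if both its neighbors are bad. The triangle inequality gives the following two properties.

\begin{property}\label{pr:short}
In a closed walk, an occurrence of a good vertex between two good vertices can be skipped without increasing the weight.
\end{property}

\begin{property}\label{pr:net}
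If $j$ paths in $G[V_g]$ have total weight at most $L$, then any set of their vertices with pairwise distances above $r$ has size at most $j+L/r$.
\end{property}

\subsection{The Algorithm}
The sub-algorithm ANCHOR first finds a set $A$ of $O(q)$ good vertices that contains all anchors of a near-optimal tour. Put
\[
Z=V_b\cup A,\qquad k=|Z|,\qquad V_m=V\setminus Z .
\]
We call the vertices of $Z$ \emph{outer} and those of $V_m$ \emph{main}, and we assume $V_m\neq\emptyset$ (Appendix~\ref{app}). Outer vertices are strict and main vertices are loose. For $Y\subseteq V_m$, a \emph{route on $Y$} is a valid multigraph with vertex set $Z\cup Y$ that has no edge between a bad and a main vertex. Applying Property~\ref{pr:short} to an Euler tour gives the following.

\begin{property}\label{pr:route}
For $Y'\subseteq Y$, a route on $Y$ can be shortcut to a route on $Y'$ that is a simple cycle and has no larger weight. In particular, a route on $V_m$ gives a tour of $G$.
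\end{property}

Next, SEED finds the dense balls of $V_m$, and GROW expands them into clusters. Each cluster is toured by the metric algorithm and replaced by one representative. The representatives form a set $X$ that is nowhere dense. This lets SPAN find a route on $X$ within a factor $\gamma<\alpha$ of the best one. The saving of $\alpha-\gamma$ on the edges between clusters pays for cutting the clusters out. We use the constants
\[
\gamma=\frac{1+\alpha}2,\quad
\beta=\frac{\alpha-\gamma}{4\alpha},\quad
\Lambda=\bigl\lceil4(2/\eps)^{1/\beta}\bigr\rceil,\quad
K=\frac{\Lambda}{\eps},
\]
and the radius $R=\eps L/(\Lambda k)=L/(Kk)$. Note that $K=\poly(1/\eps)$.

\begin{algorithm}[ht]
\caption{ALG.2}
\begin{algorithmic}[1]
\State Guess $L$ and a set $A$ from the family returned by ANCHOR.
\State Run SEED and GROW on $V_m$.
\State Guess a partition $\cC_t$ with $4\le t\le\Lambda$, and let $X$ be its set of representatives.
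\State Compute an $\alpha$-approximate tour $T_C$ of $G[C]$ for each $C\in\cC_t$.
\State\label{st:route} Build the graph $H$ by SPAN, and find a lightest route $W$ on $X$ in $H$.
\State Shortcut $W\cup\bigcup_CT_C$ to a tour of $G$.
\end{algorithmic}
\end{algorithm}

\subsubsection{The sub-algorithm: ANCHOR}\label{sec:anchor}
\begin{lemma}\label{l:anchor}
In time $2^{\delta q}(\eps\delta)^{-O(1)}n^{O(1)}$, ANCHOR computes a family of subsets of $V_g$, each of size at most $q(\eps\delta)^{-O(1)}$. For some member $A$, there is a tour $T$ with $w(T)\le\OPT+8\eps L\le L$ whose anchors all lie in $A$.
\end{lemma}
\begin{proof}
Let $r=\eps L/q$. Take a maximal set of good vertices with pairwise distances above $r$, and assign every good vertex to a nearest one. This partitions $V_g$ into \emph{cells} of diameter at most $2r$. By Property~\ref{pr:net}, there are at most $q+q/\eps$ cells.

The \emph{nodes} are the bad vertices and the cells. An \emph{item} is a path $bv$ or $bvb'$ in $G$, where $v$ is good and $b\ne b'$ are bad; we call $v$ its anchor. The \emph{link} of $bv$ joins $b$ to the cell of $v$, and the link of $bvb'$ joins $b$ to $b'$. For a set $P$ of items, $\Gamma(P)$ is the multigraph of their links. The \emph{profile} of $P$ lists the degrees of all nodes in $\Gamma(P)$ and, for each cell, the number of items $bvb'$ of $P$ with $v$ in that cell. It has at most $5q/\eps$ coordinates, and they sum to at most $3|P|$.

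Let $I^*$ be the set of items formed by the anchors of $T^*$ with their bad neighbors. We try all values of $h=|I^*|\le2q$. Call a good chain of $T^*$ \emph{long} if it has at least two vertices. Let $\Gamma_0$ contain the edges of $T^*$ between bad vertices and, for each long chain, a link (possibly a loop) between the cells of its ends. A set $I$ of $h$ items is \emph{feasible} if
\begin{itemize}
\item it has the same profile as $I^*$,
\item its anchors are distinct, and
\item $\Gamma_0\cup\Gamma(I)$ is connected, apart from isolated nodes.
\end{itemize}
Order sets of items by weight. To break ties, number the items and compare the sums of $2^i$ over the numbers $i$ of the members. Adding the same new items to two sets preserves their order. Since $I^*$ is feasible, the first feasible set $I$ satisfies $w(I)\le w(I^*)$.

\begin{claim}\label{c:tour}
There is a tour of weight at most $\OPT+8\eps L$ whose anchors are those of $I$.
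\end{claim}
\begin{proof}[Claim Proof]
The multigraph $\Gamma_0\cup\Gamma(I)$ has the same degrees as $\Gamma_0\cup\Gamma(I^*)$. So it is Eulerian, and each bad vertex has degree $2$. Follow an Euler tour and expand each link into the edge, item, or chain that it stands for. These have total weight at most $\OPT$. At each passage through a cell, join the two ends by an edge of weight at most $2r$. There are at most $2q$ such passages.

A good vertex $v$ missed by this walk is a single anchor of $T^*$. If its cell consisted only of single anchors of $T^*$, then the profile and the distinctness of anchors would force $I$ to use every vertex of the cell. So the cell contains a vertex $u$ of a long chain. Insert the detour $uvu$ into that chain, at cost at most $4r$. There are at most $q$ detours, so the walk has weight at most $\OPT+8qr$.

Each good vertex has at most one occurrence that comes from an item. All its other occurrences have good neighbors. Property~\ref{pr:short} therefore removes all repetitions while keeping the occurrences from items.
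\end{proof}

The algorithm does not know $\Gamma_0$ or $I$, but it can list all small subsets of $I$. Let $\theta\in(0,1]$ be fixed below, $\ell=\lceil\theta q\rceil$, and $\ell'=\min\{h,\ell\}$.

\begin{claim}\label{c:list}
For some $D=O((\eps\theta)^{-4})$, one can compute in time $D^{O(\ell)}n^{O(1)}$ a family $\cP$ of fewer than $D^\ell$ sets of $\ell'$ items that contains every $\ell'$-subset of $I$.
\end{claim}
\begin{proof}[Claim Proof]
Give the good vertices distinct labels $\xi_v$ in a field of characteristic $2$ and size $O(n)$. For a profile $\pi$, let $U_\pi$ be the set of nodes of positive degree.

For a set $P$ of $j$ items, $1\le j\le\ell'$, we define a vector $\phi(P)$. Its coordinates are the triples $(\pi,U',J)$, where $\pi$ is a profile of $j$ items, $U'\subseteq U_\pi$ contains the first node of $U_\pi$, and $J$ is a $j$-subset of $\{0,\dots,h-1\}$. The entry is $0$ unless $P$ has profile $\pi$ and no link of $P$ leaves $U'$. In that case it is $\det(\xi_v^i)$, with a row for each $i\in J$ and a column for the anchor $v$ of each item of $P$. The dimension is at most
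\[
\binom{\lceil5q/\eps\rceil+3\ell}{3\ell}\,4^\ell\,\binom{2q+\ell}{\ell}<D^\ell
\]
for a suitable $D=O((\eps\theta)^{-4})$.

Let $\cP_0=\{\emptyset\}$. To obtain $\cP_j$, form all sets that extend a member of $\cP_{j-1}$ by one item, and scan them in the above order. Keep a set if its vector is not in the span of the vectors already kept. Then $|\cP_j|<D^\ell$, and Gaussian elimination gives the stated time. We output $\cP=\cP_{\ell'}$.

We show by induction that every $j$-subset $P$ of $I$ is in $\cP_j$. Let $\pi$ be the profile of $P$, and let $Q=I\setminus P$. Define a vector $\psi$ that is $0$ at all other profiles. Its entry at $(\pi,U',J)$ is $0$ if a component of $\Gamma_0\cup\Gamma(Q)$ meets both $U'$ and $U_\pi\setminus U'$. Otherwise it is $\det(\xi_v^i)$, with rows $i\notin J$ and columns for the anchors of $Q$.

Let $P'$ be any set of $j$ items. If its profile is not $\pi$, then $\langle\phi(P'),\psi\rangle=0$. If it is $\pi$, Laplace expansion gives
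\[
\langle\phi(P'),\psi\rangle=2^{c-1}\Delta .
\]
Here $c$ is the number of components of $\Gamma_0\cup\Gamma(Q)\cup\Gamma(P')$ that meet $U_\pi$, and $\Delta$ is the Vandermonde determinant of the $h$ anchors of $P'$ and $Q$. Since $I$ is feasible, every component of $\Gamma_0\cup\Gamma(Q)$ with an edge meets $U_\pi$. Hence the product is non-zero exactly when $P'$ is disjoint from $Q$ and $P'\cup Q$ is feasible. In particular, it is non-zero for $P'=P$.

By induction, $P$ is among the scanned sets. If it were not kept, $\phi(P)$ would be a linear combination of vectors of earlier sets. One of these sets $P'$ would have a non-zero product with $\psi$. Then $P'\cup Q$ would be feasible and would precede $I$, a contradiction.
\end{proof}

For a subset $P_0$ of a member of $\cP$, let $\cP(P_0)$ be the family of members containing $P_0$. Call an item \emph{frequent for $P_0$} if it lies in at least a $1/D$ fraction of $\cP(P_0)$. At most $D\ell\le Dq$ items are frequent. For each such $P_0$, ANCHOR outputs the set of anchors of the frequent items. This gives at most $(2D)^\ell$ sets for each value of $h$.

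Start with $P_0=\emptyset$. As long as some item of $I$ is not frequent for $P_0$, add it to $P_0$. Each step divides $|\cP(P_0)|$ by more than $D$. By Claim~\ref{c:list}, $\cP(P_0)$ is non-empty while $|P_0|\le\ell'$. Since $|\cP|<D^\ell$, the size of $P_0$ never reaches $\ell$. So the process stops at a subset of a member of $\cP$ for which all items of $I$ are frequent. By Claim~\ref{c:tour}, the corresponding output set is the required $A$.

Finally, take $\theta=c_0\eps\delta^2$ for a small absolute constant $c_0>0$. Then $D=(\eps\delta)^{-O(1)}$, and the factor $D^{O(\ell)}$ in the running time is at most $D^{O(1)}2^{\delta q}$.
\end{proof}

Fix $A$ and $T$ as in Lemma~\ref{l:anchor}. Then $T$ is a route on $V_m$. It partitions $V_m$ into at most $k$ paths, the \emph{main chains}, of total weight at most $L$.

\subsubsection{The sub-algorithm: SEED}
Let $B(v,r)$ be the set of main vertices at distance at most $r$ from $v$. For $v\in V_m$ and $r\in\{R,R/2,R/4,\dots\}$, call $B(v,r)$ \emph{dense} if $\mst(B(v,r))>Kr$. Balls with one vertex are not dense, so only polynomially many radii matter.

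SEED scans the dense balls in order of non-increasing radius. It selects $B(v,r)$ if $w(v,c_i)>4r_i$ for every ball $B(c_i,r_i)$ selected earlier. The selected centers $c_i$ are the \emph{seeds}. For $i\ne j$, they satisfy
\begin{equation}\label{eq:sep}
w(c_i,c_j)>4\max\{r_i,r_j\}.
\end{equation}

\begin{lemma}\label{l:seed}
The selected radii satisfy $\sum_ir_i\le6L/K$.
\end{lemma}
\begin{proof}
Let $B_i=B(c_i,r_i)$ and $B_i'=B(c_i,2r_i)$. By~\eqref{eq:sep}, the sets $B'_i$ are disjoint. Let $E_i$ be the set of main-chain edges with an end in $B_i'$. Concatenate the main chains, and let $k_i$ be the number of chains whose last vertex lies in $B'_i$.

List $B_i$ in the order of the concatenation. For consecutive $x,y$ in this list, follow the chain of $x$ forward until one of three things happens.
\begin{itemize}
\item We reach $y$. Then $w(x,y)$ is at most the weight traversed.
\item We leave $B_i'$. Then the weight traversed exceeds $r_i$, while $w(x,y)\le2r_i$.
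\item The chain ends inside $B_i'$. This happens at most $k_i$ times, and $w(x,y)\le2R$.
\end{itemize}
The traversed parts are edge-disjoint subsets of $E_i$. Hence $Kr_i<\mst(B_i)\le2w(E_i)+2Rk_i$. Every edge lies in at most two sets $E_i$, so summing gives $K\sum_ir_i\le4L+2Rk\le6L$.
\end{proof}

Call $X\subseteq V_m$ \emph{thin} if each $x\in X$ is a seed or satisfies $w(x,c_i)>4r_i$ for all $i$.

\begin{lemma}\label{l:thin}
Let $X$ be thin, and let $Y\subseteq X$ have diameter $d\le R$. Then $\mst(Y)\le4Kd$. In particular, if the pairwise distances in $Y$ exceed $r$, then $|Y|\le1+4Kd/r$.
\end{lemma}
\begin{proof}
Assume $|Y|\ge2$ and pick $x\in Y$. Let $r'$ be the smallest number $R2^{-j}$ that is at least $d$. Then $r'<2d$ and $Y\subseteq B(x,r')$. If this ball is not dense, then $\mst(Y)\le2Kr'\le4Kd$.

If it is dense, it was either selected or rejected. In both cases some seed has $r_i\ge r'$ and $w(x,c_i)\le4r_i$. By thinness and~\eqref{eq:sep}, the only vertex of $X$ that can lie within $4r_i$ of $c_i$ is $c_i$. So $x=c_i$ and $Y=\{x\}$, a contradiction.
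\end{proof}

\subsubsection{The sub-algorithm: GROW}
GROW maintains a partition of $V_m$ into \emph{clusters}, starting from singletons at time $0$. A cluster $C$ has \emph{mass} and \emph{speed}
\[
\rho(C)=\sum_{c_i\in C}r_i,\qquad\sigma(C)=\min\{\rho(C),R\}.
\]
Each edge of $G[V_m]$ has a \emph{load}, initially $0$. While its ends lie in different clusters $C$ and $C'$, the load grows at rate $\sigma(C)+\sigma(C')$. When the load of such an edge reaches its weight, we merge the two clusters and record the edge. Simultaneous events are handled one at a time. Thus the recorded edges form a spanning tree of each cluster.

Let $\cC_t$ be the partition after all merges up to time $t$. There are at most $n$ different partitions. The event times solve a triangular linear system whose coefficients are sums of radii, so GROW runs in polynomial time.

A cluster without a seed is a singleton, because weights are positive. Choose a representative $x_C$ in each $C\in\cC_t$, taking a seed whenever there is one. Let $X_t$ be the set of representatives. The cluster of $c_i$ always has speed at least $r_i$, so by time $4$ it contains $B(c_i,4r_i)$. Hence \emph{$X_t$ is thin for $t\ge4$}.

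Let $a_t$ be the weight of the edges of $T$ that lie inside clusters of $\cC_t$, and put $e_t=w(T)-a_t$. Let $\lambda_t$ be the total rate, at time $t$, of the edges of $T$ that join two different clusters.

\begin{lemma}\label{l:split}
Let $t\le\Lambda$ and $s_t=t\lambda_t+14\eps L$. The optimal tours of the clusters of $\cC_t$ have total weight at most $a_t+2s_t$, and there is a route on $X_t$ of weight at most $e_t+2s_t$.
\end{lemma}
\begin{proof}
For $C\in\cC_t$, let $Q_C$ be the set of vertices of $C$ that are incident to an edge of $T$ leaving $C$. Let $F_C$ be the minimal subtree of the recorded tree of $C$ that contains $Q_C\cup\{x_C\}$.

Each edge of $F_C$ has weight equal to its load. At a time $t'<t$, contract in $F_C$ each cluster of $\cC_{t'}$. Two subtrees of a tree have a connected intersection, so the result is a tree. By minimality, it has at most $|Q_C|+1$ leaves. In a tree with at least one edge, $\sum\max\{\deg-2,0\}$ equals the number of leaves minus $2$. So the total load of $F_C$ grows at rate
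\[
\sum_{C'}\sigma(C')\deg(C')\le2\sum_{C'}\rho(C')+\sigma(C)\sum_{C'}\max\{\deg(C')-2,0\}\le2\rho(C)+\sigma(C)|Q_C| .
\]
At most $2k$ edges of $T$ join an outer and a main vertex, so $\sum_C\sigma(C)|Q_C|\le\lambda_t+2kR$. Integrating over time and using Lemma~\ref{l:seed}, we obtain
\[
\sum_Cw(F_C)\le t\lambda_t+\Lambda\,(12L/K+2kR)=s_t .
\]

The edges of $T$ inside $C$ form a system $T[C]$ of paths that cover $C$ and end in $Q_C$. By doubling suitable edges of the tree $F_C$, we get a multigraph $F_C^+$ with the same odd-degree vertices as $T[C]$. Then $T[C]\cup F_C^+$ is connected, Eulerian, and spans $C$. This proves the first bound.

Now replace $T[C]$ by $F_C^+$ in $T$, for every $C$, and delete isolated vertices. Parities are unchanged. The result is connected, because $F_C^+$ connects $Q_C$, and it contains every $x_C$. So it is a route on a superset of $X_t$, and Property~\ref{pr:route} gives the second bound.
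\end{proof}

\begin{lemma}\label{l:time}
Some $t\in[4,\Lambda]$ satisfies $t\lambda_t\le\beta(e_t+\eps L)$.
\end{lemma}
\begin{proof}
Let $g(t)$ be $\eps L$ plus the sum of weight minus load over the edges of $T$ that join different clusters of $\cC_t$. Then $\eps L\le g(t)\le e_t+\eps L\le2L$. Between merges $g'(t)=-\lambda_t$, and at a merge $g$ does not increase.

If the lemma fails, then $(\ln g)'(t)<-\beta/t$ between merges throughout $[4,\Lambda]$. This gives $g(\Lambda)<2L(4/\Lambda)^\beta\le\eps L$, a contradiction.
\end{proof}

\subsubsection{The sub-algorithm: SPAN}
Let $X=X_t$ with $t\ge4$, and put $\eta=(\gamma-1)/14\le1/28$. Order $X$ so that each vertex is as far as possible from the set of earlier ones. Let $\mu(x)$ be this distance, with $\mu=\infty$ for the first vertex, and let $N_r=\{x:\mu(x)>r\}$. The vertices of $N_r$ have pairwise distances above $r$, and every vertex of $X$ is within $r$ of $N_r$.

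A pair $uv$ in $X$ is \emph{admissible} if $\min\{\mu(u),\mu(v)\}\ge\eta\,w(u,v)$. We build a graph $S$ on $X$ by scanning the admissible pairs in order of non-decreasing weight. The pair $uv$ is added unless the current graph has a $u$--$v$ path of weight at most $(1+\eta)w(u,v)$.

\begin{lemma}\label{l:span}
The graph $S$ is a $\gamma$-spanner of $G[X]$. If $Y\subseteq X$ has diameter $d\le R$, then $w(S[Y])\le K^{O(1)}d$.
\end{lemma}
\begin{proof}
We show by induction on $w(x,y)$ that admissible pairs connect $x$ to $y$ with weight at most $(1+12\eta)w(x,y)$. Put $r=2\eta\,w(x,y)$, and take $u,v\in N_r$ within $r$ of $x$ and $y$, respectively. Then $w(u,v)\le w(x,y)+2r\le2w(x,y)$, so $uv$ is admissible or $u=v$. By induction, $x$ connects to $u$, and $y$ to $v$, with weight at most $2r$ each. The total is at most $w(x,y)+6r$, as required. So $S$ preserves distances within $(1+\eta)(1+12\eta)\le\gamma$.

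For the second statement, we use an argument of Filtser and Solomon~\cite{FS}. The last edge $f$ added to a cycle of $S$ is a heaviest edge of it, and the cycle weighs more than $(2+\eta)w(f)$. Hence, for each edge $e=uv$ of $S$, every $u$--$v$ path in $S-e$ weighs more than $(1+\eta)w(e)$.

Let $d_S$ be the distance in $S$, so that $w\le d_S\le2w$. A ball of radius $r$ in $(Y,d_S)$ has $w$-diameter at most $\min\{2r,R\}$. Take a maximal subset of it with pairwise $d_S$-distances above $r/2$. By Lemma~\ref{l:thin}, this subset has at most $1+32K$ vertices. So $(Y,d_S)$ has doubling dimension $O(\log K)$, and its minimum spanning tree weighs at most $8Kd$.

As $\eta$ is a constant, Fact~\ref{f:light} gives a $(1+\eta)$-spanner of $(Y,d_S)$ of weight $K^{O(1)}d$. Replace its edges by shortest paths in $S$. The resulting subgraph of $S$ connects the ends of each edge $e$ of $S[Y]$ with weight at most $(1+\eta)w(e)$. It must therefore contain $e$.
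\end{proof}

Put $r_0=R/10$. In the rest of this subsection, balls are taken inside $X$.

\begin{lemma}\label{l:sep}
For $x\in X$ and $0<r\le r_0$, one can find in polynomial time a set $\Sigma(x,r)\subseteq B(x,2r)$ of size $K^{O(1)}$ that contains $N_{\eta r}\cap B(x,2r)$ and has the following property. Every component of $S-\Sigma(x,r)$ that meets $B(x,r)$ lies in $B(x,2r)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:thin}, $N_{\eta r}\cap B(x,2r)$ has $O(K)$ vertices. By admissibility, every edge of $S$ heavier than $r$ has both ends in $N_{\eta r}$.

The other edges with an end in $B(x,2r)$ lie in $B(x,3r)$. By Lemma~\ref{l:span}, their total weight is at most $K^{O(1)}r$. An edge $e$ leaves $B(x,r')$ for a set of radii $r'$ of measure at most $w(e)$. So for some $r'\in[r,2r]$, only $K^{O(1)}$ of these edges leave $B(x,r')$. Let $\Sigma(x,r)$ consist of their inner ends and of $N_{\eta r}\cap B(x,2r)$. After its deletion, no edge leaves $B(x,r')$.
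\end{proof}

Define the set of \emph{hubs}
\[
\Sigma=\bigcup_{x\in N_{r_0}}\Sigma(x,r_0).
\]
It contains $N_{\eta r_0}$, and hence $N_{r_0}$. Assign each component of $S-\Sigma$ to one $x\in N_{r_0}$ such that it meets $B(x,r_0)$. The component lies in $B(x,2r_0)$, and the edges of $S$ incident to it have weight at most $r_0$.

The \emph{piece} $S_x$ consists of the components assigned to $x$, the edges of $S$ incident to them, and the \emph{boundary} $\Sigma_x=\Sigma\cap B(x,3r_0)$. Different pieces share only hubs and have no common edge.

\begin{lemma}\label{l:piece}
There are at most $11Kk$ pieces, and $|\Sigma|\le kK^{O(1)}$. Each piece has boundary size and treewidth $K^{O(1)}$.
\end{lemma}
\begin{proof}
Property~\ref{pr:net}, applied to the main chains, gives $|N_{r_0}|\le k+L/r_0\le11Kk$. This proves the first two bounds. A set $\Sigma(y,r_0)$ meets $B(x,3r_0)$ only if $w(x,y)\le5r_0$. By Lemma~\ref{l:thin}, there are $O(K)$ such vertices $y\in N_{r_0}$. This bounds $|\Sigma_x|$.

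For the treewidth, let $Y\subseteq V(S_x)$ with $|Y|\ge2$. Let $B(y,r)$ be a ball of least radius that contains more than half of $Y$, where $y\in X$. Then $0<r\le3r_0$. By Lemma~\ref{l:thin}, $B(y,r)$ is covered by $O(K)$ balls $B(z,r/3)$. Delete all the sets $\Sigma(z,r/3)$.

A remaining component that meets $B(y,r)$ lies in a ball of radius $2r/3$. By the choice of $r$, it contains at most half of $Y$. A component that avoids $B(y,r)$ contains less than half of $Y$. Now apply Fact~\ref{f:tw}.
\end{proof}

A \emph{direct edge} is a pair in $Z\cup\Sigma$, other than a pair of a bad vertex and a hub. SPAN returns the multigraph $H$ on $Z\cup X$ that has two copies of each direct edge and of each edge of a piece. Every edge of $S$ is present in $H$.

\begin{lemma}\label{l:H}
If there is a route on $X$ of weight $\omega$, then $H$ contains a route on $X$ of weight at most $\gamma\omega+\eps L$.
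\end{lemma}
\begin{proof}
The route has at most $2k$ edges $ax$ with $a\in A$ and $x\in X$. Reroute each of them through a hub within $r_0$ of $x$. This adds at most $4kr_0$. Then replace each edge inside $X$ by a shortest path in $S$. Finally, while some edge has three or more copies, delete two of them. The result is a route in $H$ of weight at most $\gamma(\omega+4kr_0)\le\gamma\omega+\eps L$.
\end{proof}

\subsection{The Analysis}
\begin{theorem}\label{thm:q}
For every $\eps>0$, TSP has an $(\alpha+\eps)$-approximation algorithm with running time $2^{q\cdot\poly(1/\eps)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Consider the guess of $A$ from Lemma~\ref{l:anchor} and of $t$ from Lemma~\ref{l:time}. The multigraph $W\cup\bigcup_CT_C$ is a route on $V_m$, so it can be shortcut to a tour. By Lemmas~\ref{l:split} and~\ref{l:H}, its weight is at most
\[
\gamma(e_t+2s_t)+\eps L+\alpha(a_t+2s_t)\le\alpha\,w(T)-(\alpha-\gamma)e_t+4\alpha s_t+\eps L .
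\]
Since $4\alpha\beta=\alpha-\gamma\le1/2$, Lemma~\ref{l:time} gives $4\alpha s_t\le(\alpha-\gamma)e_t+113\eps L$. The weight is therefore at most
\begin{equation}\label{eq:final}
\alpha\,w(T)+114\eps L\le\alpha\cdot\OPT+130\eps L\le(\alpha+520\eps)\,\OPT .
\end{equation}

For the running time, run ANCHOR with $\delta=1$, so that $k\le q\cdot\poly(1/\eps)$. Each component of $H-(Z\cup\Sigma)$ lies in a piece. By Lemma~\ref{l:piece}, $H$ has treewidth $kK^{O(1)}$. Apply Lemma~\ref{l:dp} to $H$ with $U=Z$. Taking $H'$ to be edgeless shows that the lightest valid member of the family is a lightest route in $H$. So Step~\ref{st:route} takes $2^{kK^{O(1)}}n^{O(1)}$ time. There are $2^q\poly(1/\eps)n^{O(1)}$ guesses, and the other steps take polynomial time for each. Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{The Reduction to $O(q)$ Vertices}
In ALG.2, the cost of ANCHOR can be made $2^{\delta q}n^{O(1)}$ for any $\delta>0$. The only other step that is exponential in $q$ is Step~\ref{st:route}. We now replace it by a single small instance of TSP. In this subsection $\eps$ and $\delta$ are constants, so $K=O(1)$ and $k=O(q)$.

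As an intermediate problem we use \emph{generalized TSP}. Its input is a weighted digraph whose vertices are partitioned into groups. It asks for a lightest directed cycle that contains exactly one vertex of each group.

\begin{lemma}\label{l:gtsp}
In polynomial time, one can build an instance of generalized TSP with $O(k)$ vertices such that
\begin{enumerate}
\item every solution yields, in polynomial time, a route on $X$ of the same weight;
\item its optimum is at most the weight of a lightest route on $X$ in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the pieces $1,\dots,m$. Apply Lemma~\ref{l:dp} to piece $i$, with its edges doubled and with its boundary as $U$. By Lemma~\ref{l:piece}, this gives in polynomial time a family $\cF_i$ of $O(1)$ \emph{options}. By exchanging one piece at a time, we see that some lightest route in $H$ consists of one option from each piece together with direct edges.

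For an option $F$, we define a multigraph $\Gamma(F)$ of $O(1)$ \emph{links} on the boundary. For each component of $F$, take a path through its boundary vertices. Double some edges of this path so that its odd-degree vertices are those of the component. Thus $F$ and $\Gamma(F)$ give the boundary the same parities and the same partition into components. By the first property in Lemma~\ref{l:dp}, for any options $F_i\in\cF_i$ and any multiset $E'$ of direct edges,
\begin{equation}\label{eq:equiv}
E'\cup\bigcup_iF_i\ \text{ is a route on }X\quad\Longleftrightarrow\quad E'\cup\bigcup_i\Gamma(F_i)\ \text{ is a route on }\Sigma .
\end{equation}

Fix a bad vertex $b_0$. Some vertices of the digraph will have an \emph{entry} or an \emph{exit} in $Z\cup\Sigma$. Those with both are called \emph{cities}. The groups are as follows.
\begin{itemize}
\item Each $u\in(Z\cup\Sigma)\setminus\{b_0\}$ gives a group with one city, whose entry and exit are $u$.
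\item There are one-vertex groups $z_0,\dots,z_m$. The vertex $z_0$ has entry $b_0$, and $z_m$ has exit $b_0$.
\item Each link $e=uv$ of an option $F\in\cF_i$ gives a group. It contains a city with entry $u$ and exit $v$, a city with entry $v$ and exit $u$, and a vertex $e_{F'}$ for each $F'\in\cF_i\setminus\{F\}$.
\end{itemize}
There are $O(k)$ vertices in total. The arcs are of two kinds.
\begin{itemize}
\item For each $F\in\cF_i$, there is a directed path from $z_{i-1}$ to $z_i$ through all vertices of the form $e_F$. Its first arc has weight $w(F)$ and its other arcs have weight $0$.
\item From a vertex with exit $u$ to a vertex of another group with entry $v$, there is an arc of weight $w(u,v)$, unless one of $u,v$ is bad and the other is a hub.
\end{itemize}

A solution must run from $z_0$ to $z_m$ along the path of one option $F_i$ for each $i$. These paths meet the groups of exactly those links that belong to options not chosen. The solution then returns to $z_0$ through cities only. So it passes once through the city of each $u\ne b_0$, and once through each link of a chosen option. Its arcs of the second kind give a multiset $E'$ of direct edges, after we drop those with $u=v$. This $E'$ satisfies the right side of~\eqref{eq:equiv}. The left side gives a route on $X$ of the same weight as the solution.

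Conversely, take a lightest route in $H$ made of options and direct edges, and follow an Euler tour of the corresponding route on $\Sigma$, starting at $b_0$. Mark every link, the visit to each outer vertex, and one visit to each hub. Two consecutive marked elements are joined by a possibly empty walk of direct edges whose inner vertices are hubs. If this walk has an inner vertex, then all its vertices are good. So in every case it can be replaced by one arc of the second kind of no larger weight. Adding the paths of the chosen options gives a solution.
\end{proof}

\begin{theorem}\label{thm:red}
For all constants $\eps,\delta>0$, TSP has an $(\alpha+\eps)$-approximation algorithm that takes $2^{\delta q}n^{O(1)}$ steps, where a call to an exact TSP solver counts as one step. Every call is on a complete undirected graph with $N=O(q)$ vertices and non-negative integer weights at most $N^{O(1)}$.
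\end{theorem}
\begin{proof}
Run ALG.2, with Step~\ref{st:route} carried out on the instance of Lemma~\ref{l:gtsp}. Let $M=O(q)$ be its number of vertices. For the correct guesses, its optimum is at most $3L$ by~\eqref{eq:final}. Delete the arcs heavier than $3L$, and round the other weights up to multiples of $\eps L/M$. This adds at most $\eps L$ to any solution. After scaling, the weights are integers of size $O(M)$.

Two classical transformations finish the reduction. Following Noon and Bean~\cite{NB}, join the vertices of each group in a directed cycle of weight $0$. Move the tail of every original arc to its predecessor on this cycle, and add to the arc a penalty larger than the weight of any solution. A lightest Hamiltonian cycle then enters each group once, so it corresponds to an optimal solution. Following Karp~\cite{Karp}, replace each vertex by an undirected path on three vertices, with incoming arcs attached to one end and outgoing arcs to the other. Give all missing edges a prohibitive weight. The result has $N=3M$ vertices and weights $N^{O(1)}$.

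The route obtained is at most $\eps L$ heavier than a lightest route in $H$. So by~\eqref{eq:final}, the ratio is at most $\alpha+524\eps$. By Lemma~\ref{l:anchor} there are $2^{\delta q}n^{O(1)}$ guesses, and each takes polynomial time and one call. Rescaling $\eps$ and $\delta$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:sub}
Suppose that TSP on $N$ vertices with integer weights $N^{O(1)}$ can be solved in $2^{o(N)}$ time. Then, for all constants $\eps,\delta>0$, TSP has an $(\alpha+\eps)$-approximation algorithm with running time $2^{\delta q}n^{O(1)}$. If the solver is randomized, so is the algorithm.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:red} with $\delta/2$. Since $N=O(q)$, each call takes $O(2^{\delta q/2})$ time. Only the call for the correct guesses needs to succeed.
\end{proof}

Subexponential algorithms for TSP are announced in~\cite{Sub1,Sub2}. Some hypothesis of this kind is necessary. Indeed $q\le n$, so the conclusion of Corollary~\ref{cor:sub}, applied to weights in $\{0,1\}$, decides Hamiltonicity in time $2^{\delta n}n^{O(1)}$ for every $\delta>0$.

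\section{Conclusion}
For $p$, the ratio of metric TSP is attained exactly in single-exponential time. For $q$, it is attained up to any $\eps>0$, and the remaining cost is that of exact TSP on $O(q)$ vertices, up to a factor $2^{\delta q}n^{O(1)}$. Two questions are left open.
\begin{enumerate}
\item Can the $\eps$ be removed for the parameter $q$? We have not been able to do this. Path TSP is a special case with $q=1$, so a positive answer would remove the loss from the reduction of Path TSP to TSP in~\cite{TVZ}.
\item The constants hidden in our bounds for $q$ are very large. Is there a practical algorithm with ratio $1.5$?
\end{enumerate}

\appendix
\section{The Assumptions for the Parameter $q$}\label{app}
\subsection{Positive Weights}
If all weights are $0$, every tour is optimal. Otherwise let $w_0$ be the least positive weight, and add $\eps w_0/n$ to the weight of every edge. The graph $G[V_g]$ stays metric, and every tour becomes heavier by $\eps w_0$. Our algorithms have a ratio $c=\alpha+524\eps<5$ for the new weights. So they return a tour of original weight at most $c\cdot\OPT+5\eps w_0$.

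If $\OPT>0$, then $w_0\le\OPT$, and the ratio grows by at most $5\eps$. If $\OPT=0$, the returned tour weighs less than $w_0$, so its weight is $0$.

\subsection{Non-Empty Vertex Classes}
If $V_b$ is empty, the instance is metric. If $V_g$ is empty, or if $V_m$ is empty for the guessed set $A$, then $n\le q(\eps\delta)^{-O(1)}$. For Theorem~\ref{thm:q}, we then solve the instance exactly by~\cite{Bel,HK}. For Theorem~\ref{thm:red}, we cap the weights at $2L$, round them up to multiples of $\eps L/n$, and call the solver once. The tour returned uses no capped edge and has weight at most $\OPT+\eps L$.

\end{document}
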